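# Top quark associated production of soft topcolor pions at two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the QCD amplitude for producing a soft neutral top-pion, or any pseudoscalar coupled to the top quark, in association with top quarks. To all orders it is an operator acting on the amplitude without the pion. We give this operator through $\alpha_s^2$. It contains the top quark spins and, through the axial anomaly, the helicities of the gluons and light quarks. This fixes the full-color two-loop $t\bar t\Pi^0$ amplitude in the soft limit, in both partonic channels, in terms of known $t\bar t$ amplitudes. The suppression relative to scalar emission persists at every order. The formula extends to single top associated production.

## I. Introduction

Associated production with top quarks gives hadron colliders direct access to the top coupling of a new spin-zero particle. The coupling is especially large in topcolor assisted technicolor (TC2) [1], whose spectrum includes a neutral CP-odd top-pion $\Pi^0$. Leibovich and Rainwater [2] computed its production at leading order. They found a small single top rate, and a $t\bar t\Pi^0$ rate that is large at the LHC but suppressed at Tevatron energies by the $\gamma_5$ in the vertex. They left the QCD corrections open.

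Pseudoscalar production has since been calculated at NLO [3], with off-shell top quarks [4], and with NLL resummation [5]. The CP-even process $t\bar tH$ is known at NNLO. Its two-loop amplitude was first estimated from a soft-Higgs factorization formula [6] and later also from the boosted limit [7]. Direct leading-color evaluations have now appeared [8]. The boosted limit carries over to a pseudoscalar, because the two couplings differ by top mass effects. The soft formula does not. Its $1/k$ pole is absent, so the leading term is of order $k^0$, depends on spin, and receives contributions from massless partons.

Here we derive the pseudoscalar formula through two loops. To our knowledge it is the first two-loop result for this process with full top mass dependence, and it holds in the soft limit.

The tree-level ingredients are known. Emission from a massive fermion goes back to Adler [9]. The sum over helicities was found for gluons in Ref. [10] and derived from Ward identities for photons in Ref. [11]. For infrared-divergent loop amplitudes, naive extensions of the gluon rule fail [12], and collinear loops are known to modify soft theorems at order $k^0$ [13]. Our new results are the all-order factorization and the one-loop collinear functions. We take the static top quark form factor from Ref. [14] and the heavy-top Lagrangian from Ref. [15].

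We set out the couplings in Sec. II, present the soft formula and its consequences in Sec. III, and conclude in Sec. IV. The derivations are in the Appendices.

## II. The top-pion couplings

In the notation of Ref. [2], the top quark mass is $m=(Y_tf_\pi+\epsilon_tv_T)/\sqrt2$, and

$$
\mathcal L=-m\,\theta\,\bar t\,i\gamma_5t,\qquad \theta=\frac{\Pi^0}{F},\qquad 
\frac1F=\frac{Y_tv_T-\epsilon_tf_\pi}{v\,(Y_tf_\pi+\epsilon_tv_T)} . \tag{1}
$$

For $f_\pi=60$ GeV and $\epsilon_t=0$, $F\simeq62$ GeV. In a two-Higgs-doublet model $F=v\tan\beta$. QCD does not renormalize $F$.

We work to first order in $1/F$ with a stable top quark of pole mass $m$. The other $n_l$ quarks are massless and have no Yukawa couplings. We use $d=4-2\varepsilon$, the $\overline{\rm MS}$ scheme, and

$$
a=\frac{\alpha_s^{(n_l)}(\mu)}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac43T_Fn_l .
$$

The current $J_t^\mu=\bar t\gamma^\mu\gamma_5t$ obeys $\partial\cdot J_t=2m\,\bar t i\gamma_5t+\mathcal A$, where the anomaly of one flavor is

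$$
\mathcal A=-\frac{T_F\alpha_s}{\pi}\,\partial\cdot K . \tag{2}
$$

Here $K^\mu$ is the Chern–Simons current, normalized so that its charge in light-cone gauge is the total gluon helicity [16]. The rotation $t\to e^{-i\gamma_5\theta/2}t$ leaves the S-matrix unchanged and turns Eq. (1) into

$$
\mathcal L=\partial_\mu\theta\left(\tfrac12J_t^\mu+\frac{T_F\alpha_s}{2\pi}K^\mu\right). \tag{3}
$$

Every top-pion vertex now carries a factor of the pion momentum.

At virtualities below $m^2$ the top loops can be integrated out. The result of Ref. [15], Eqs. (15) and (19), reads in our notation

$$
\mathcal L_{\rm light}=\partial_\mu\theta\left(2T_Fa\,K^\mu+\tfrac12\kappa\,J_l^\mu\right),\qquad
\kappa=C_FT_Fa^2\left(6-12\ln\frac{\mu^2}{m^2}\right), \tag{4}
$$

where $J_l^\mu=\sum_q\bar q\gamma^\mu\gamma_5q$. The coefficient of $K^\mu$ has no correction through three loops. The Levi-Civita tensor is four-dimensional, and the operator counterterms of Ref. [15], Eq. (8), amount to

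$$
2T_Fa\to2T_Fa\left(1-\frac{\beta_0a}{\varepsilon}\right),\qquad 
\kappa\to\kappa-\frac{12C_FT_Fa^2}{\varepsilon}. \tag{5}
$$

## III. Phenomenology of soft top-pions

*Soft emission*

Let $|\mathcal M\rangle$ be a renormalized QCD amplitude, viewed as a vector in color and spin space, with outgoing top quarks and any number of massless partons. Let $|\mathcal M_\Pi\rangle$ be the amplitude with an additional outgoing $\Pi^0$ of momentum $k$. We scale all components of $k$ to zero, and hence also $M_\Pi$. The other momenta $p_i$ stay fixed, away from thresholds and collinear configurations.

For a top quark or antiquark with Pauli–Lubanski vector $W_i^\mu$, define

$$
h_i=\frac{k\cdot W_i}{k\cdot p_i}=-\frac12\,\vec u_i\cdot\vec\sigma_i , \tag{6}
$$

where $\vec u_i$ is the velocity of the pion in the rest frame of particle $i$. For a massless parton of physical helicity $\lambda_i$, let $\eta_i=+1$ if it is outgoing and $\eta_i=-1$ if it is incoming, and set $s_i=2\eta_i\,p_i\cdot k+i0$.

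Our main result is that, to all orders and up to terms that vanish with $k$,

$$
\boxed{\;|\mathcal M_\Pi\rangle=-\frac iF\,\mathcal O\,|\mathcal M\rangle,\qquad
\mathcal O=c_t\sum_{i=t,\bar t}h_i+\sum_{i=g,q,\bar q}\eta_i\,\lambda_i\,c_i(s_i)+\mathbf S\;} \tag{7}
$$

The coefficients $c_t$, $c_g$ and $c_q=c_{\bar q}$ are independent of the process. The color operator $\mathbf S$ correlates at least three partons and vanishes through order $a^2$. To that order,

$$
c_g(s)=2T_Fa\left[1+a\left(\beta_0\ln\frac{\mu^2}{-s}+\frac{103}{9}C_A-\frac{20}{9}T_Fn_l\right)\right], \tag{8}
$$

$$
c_q(s)=C_FT_Fa^2\left[12\ln\frac{m^2}{-s}+38\right], \tag{9}
$$

$$
\begin{aligned}
c_t=1-2C_Fa+C_Fa^2\Big[&C_F\Big(-\frac{29}{3}+32\zeta_2(1-\ln2)+8\zeta_3\Big)
+C_A\Big(-\frac{143}{9}+8\zeta_2(2\ln2-1)-4\zeta_3\Big)\\
&+T_F\Big(\frac{484}{9}-\frac{32}{3}\zeta_2\Big)+\frac{28}{9}T_Fn_l-2\beta_0\ln\frac{\mu^2}{m^2}\Big].
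\end{aligned} \tag{10}
$$

Equation (7) is derived in Appendix A, Eqs. (8) and (9) in Appendix B, and Eq. (10) in Appendix C.

Each coefficient is finite and independent of $\mu$ to this order. The gluon coefficient is the running coupling at the scale $2p_i\cdot k$, which is neither $m^2$ nor $M_\Pi^2$. Thus the loop corrections do not simply rescale the tree-level sum over helicities: each massless parton has its own weight.

*Single top associated production*

Consider t-channel production at lowest electroweak order. Two further contributions must be examined.

First, the rotation leading to Eq. (3) multiplies the current $\bar t\gamma^\mu P_Lb$ by $e^{-i\theta/2}$. This adds $\frac12$ to $\mathcal O$.

Second, there is the graph with the $W\Pi^\pm\Pi^0$ vertex, which is responsible for the high-energy cancellation of Ref. [2]. For a $W$ of momentum $q$ this vertex is proportional to $(q-2k)^\mu$. The $q^\mu$ term vanishes against the conserved light-quark current, with or without gluon exchange. The charged pion is spacelike, so its propagator is regular and the graph vanishes with $k$.

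To all orders in QCD we therefore have

$$
|\mathcal M_{t\Pi}\rangle=-\frac iF\left(\frac12+\mathcal O\right)|\mathcal M_t\rangle . \tag{11}
$$

At Born level the top spin points along the direction $\hat n$ of the light down-type fermion in the top rest frame [17]. The radiation pattern is then $|\vec u-\hat n|^2/(4F^2)$ times the single top rate.

*Top quark pair associated production*

Label the incoming partons 1, 2 and the top quarks 3, 4, and write $h=h_3+h_4$. Infrared poles are removed by a color matrix that depends only on the parton momenta [18]. It is the same on both sides of Eq. (7) and commutes with $\mathcal O$ through two loops. Equation (7) therefore also holds for the finite remainders, which we use from now on.

Expand $\mathcal O=h+a\,\mathcal O_1+a^2\mathcal O_2$, and take $N_c=3$, $n_l=5$, $\mu=m$. In gluon fusion,

$$
\mathcal O_1=-\frac83h-\lambda_1-\lambda_2,\qquad
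\mathcal O_2=0.70\,h-\sum_{i=1,2}\lambda_i\left(\frac{23}{3}\ln\frac{m^2}{2p_i\cdot k}+\frac{259}{9}\right). \tag{12}
$$

In quark annihilation $\lambda_2=-\lambda_1$, so the constant in Eq. (9) cancels and

$$
\mathcal O_1=-\frac83h,\qquad \mathcal O_2=0.70\,h-16\,\lambda_1\,y . \tag{13}
$$

Here $y=\frac12\ln(p_2\cdot k/p_1\cdot k)$ is the partonic rapidity of the pion.

Let $\langle X\rangle_n=\langle\mathcal M^{(0)}|X|\mathcal M^{(n)}\rangle$, summed over colors and spins, where $\mathcal M^{(n)}$ is the coefficient of $a^n$ in the $t\bar t$ amplitude relative to the Born term. The two-loop interference needed for an NNLO calculation is

$$
2\,{\rm Re}\,\langle\mathcal M_\Pi^{(0)}|\mathcal M_\Pi^{(2)}\rangle
=\frac{2}{F^2}\,{\rm Re}\Big[\langle h^2\rangle_2+\langle h\,\mathcal O_1\rangle_1+\langle h\,\mathcal O_2\rangle_0\Big], \tag{14}
$$

with

$$
h^2=\tfrac14\left(\vec u_3^{\,2}+\vec u_4^{\,2}\right)+\tfrac12(\vec u_3\cdot\vec\sigma_3)(\vec u_4\cdot\vec\sigma_4). \tag{15}
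$$

The only two-loop quantity in Eq. (14) is the $t\bar t$ spin density matrix, which is known in full color [19]. The helicities of the incoming partons enter only through tree and one-loop amplitudes.

We can now return to the suppression seen in Ref. [2]. For a scalar with the same Yukawa coupling, the soft factor is $(F_S/F)\,m\,(1/\omega_3+1/\omega_4)$ [6]. Here $\omega_i=p_i\cdot k/m$ and $F_S=1-6C_Fa+\dots$. Since $\|h\|\le1$, in the soft limit and through two loops

$$
\frac{|\mathcal M_\Pi|^2}{|\mathcal M_H|^2}\le
\left(\frac{c_t+|\lambda_1c_1|+|\lambda_2c_2|}{F_S}\right)^2
\left(\frac{\omega_3\,\omega_4}{m(\omega_3+\omega_4)}\right)^2 . \tag{16}
$$

At higher orders Eq. (7) can add only logarithms to this $k^2/m^2$ behavior. The suppression is a consequence of the axial Ward identity, and no order of QCD removes it.

The anomaly terms matter most in gluon fusion at small top velocity. There the pair is a spin singlet and $\vec u_3\simeq\vec u_4$, so $h$ annihilates the Born amplitude. The gluons have equal helicities, so $\lambda_1+\lambda_2=\pm2$ and their contribution to Eq. (12) survives. Rescaling the Born amplitude by a form factor, as one can for a scalar, would miss this term.

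## IV. Conclusions

We have shown that a soft top-pion couples to a hard QCD process through the spins of the external particles, and have given the coupling through $\alpha_s^2$. This determines the two-loop amplitudes for $gg,q\bar q\to t\bar t\Pi^0$ in the soft limit, with full dependence on color and on the top mass. The same formula covers single top production, extra jets, and CP-odd Higgs bosons or axion-like particles with the coupling (1).

The result is exact only for $k\ll m$, and this region is a small part of the total rate. For the masses of 100–300 GeV considered in Ref. [2], Eq. (14) is an approximation to the two-loop term, like the one used for the 125 GeV Higgs boson in Ref. [6]. We have not tested its accuracy there, nor computed a hadronic cross section. Together with the boosted limit, it supplies for a pseudoscalar both of the limits from which the NNLO $t\bar tH$ predictions were built. It is also an exact check on a future direct two-loop calculation.

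## Appendix A: Factorization in the soft limit

We use the standard description of leading regions by heavy quark effective theory and soft-collinear effective theory [20]. Let $k\sim\rho$, with the hard scales of order one. Apart from hard momenta there are three kinds of modes:

- heavy quarks with residual momenta of order $\rho$;
- modes collinear to each massless parton, with virtuality $2p_i\cdot k\sim\rho$;
- soft gluons and quarks with momenta of order $\rho$.

*Hard graphs.* Hard subgraphs are Taylor expanded in $k$. By Eq. (3), those that contain the pion start at first order in $k$. Operators with a pion at the hard vertex are therefore power suppressed. The operators without a pion have $|\mathcal M\rangle$ as their coefficient, because all effective-theory loops for that amplitude are scaleless.

A term of order $k^0$ thus needs a pion vertex in the effective Lagrangian, where a propagator can compensate the factor of $k$. The leading vertices are Eq. (4) and, for each heavy quark of velocity $v_i$,

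$$
\mathcal L_i=c_t\,\partial_\mu\theta\;\bar Q_{v_i}\frac{W_i^\mu}{m}Q_{v_i}. \tag{A1}
$$

This is the only color-singlet axial-vector bilinear of dimension three. Charge conjugation gives the antiquark the same coefficient.

*Decoupling.* The usual field redefinition moves the soft gluons from the heavy and collinear Lagrangians into Wilson lines at the hard vertex. It acts as a color rotation, and the pion interactions are gauge invariant, so they are unchanged. The amplitude becomes $|\mathcal M\rangle$ times a product of matrix elements, one for each leg and one for the Wilson lines.

The single pion attaches to exactly one factor. The other factors have only scaleless corrections and equal one. This gives the sum in Eq. (7), and it remains to evaluate each term with $\theta=e^{ik\cdot x}/F$.

*Top quarks.* After decoupling, the heavy quark is free and moves along $x=v_i\tau$. Its factor is

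$$
i\int_0^\infty d\tau\;c_t\,\frac{ik\cdot W_i}{mF}\,e^{ik\cdot v_i\tau}=-\frac iF\,c_t\,h_i . \tag{A2}
$$

*Massless partons.* Take the parton along the plus direction, with $p\cdot k=p^+k^-$. At leading power the collinear fields see only $\theta=e^{ik^-x^+}/F$.

In the gauge $A^+=0$ the current $K^+$ is exactly bilinear, proportional to $\epsilon^{jr}A^j\partial_-A^r$. The current $J_l^+$ contains only the independent quark fields. Equation (4) therefore changes the light-front Hamiltonian by

$$
\delta P^-=-\frac{d\theta}{dx^+}\,\mathcal Q,\qquad \mathcal Q=2T_Fa\,S_g+\kappa\,S_q , \tag{A3}
$$

where $S_g$ and $S_q$ are the total gluon and quark helicity operators.

Let $\Phi$ be the collinear field in the hard operator. Since $\mathcal Q|0\rangle=0$, only $x^+>0$ contributes for an outgoing parton. First-order perturbation theory gives

$$
i\int_0^\infty dx^+\frac{d\theta}{dx^+}\,\langle p|\mathcal Q\,e^{-iP^-x^+}\Phi|0\rangle
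=-\frac iF\,\langle p|\,\mathcal Q\,\frac{s}{s-\hat M^2}\,\Phi|0\rangle , \tag{A4}
$$

with $s=2p\cdot k+i0$ and $\hat M^2=2p^+P^-$ the full mass operator.

Rotations about the parton direction make this matrix element diagonal in helicity, and parity makes it odd in $\lambda$. Divided by $\langle p|\Phi|0\rangle$, it is therefore $-(i/F)\lambda\,c(s)$, which defines $c_g$ and $c_q$. For an incoming parton the integral runs over $x^+<0$. This reverses the overall sign and the sign of $s$, as in Eq. (7).

*Wilson lines.* The remaining term $\mathbf S$ is the insertion of Eq. (4) into the vacuum expectation value of the Wilson lines. Each graph contains one Levi-Civita tensor. After integration it must be contracted with four independent vectors, and only $k$ and the directions of the attached lines are available. At least three lines are needed. Such a graph has at least four powers of the gauge coupling besides the factor $a$ in Eq. (4). Hence $\mathbf S=O(a^3)$, which completes the derivation of Eq. (7).

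*Tree-level check.* With the original vertex (1), emission from the top quark replaces $\bar u$ by

$$
\frac{im}{F}\,\frac{\bar u\,\gamma_5\,\gamma\cdot k}{2p_3\cdot k}=-\frac iF\left(h_3\,\bar u+\tfrac12\bar u\gamma_5\right). \tag{A5}
$$

The equality follows by inserting the two energy projectors $(m\pm\gamma\cdot p_3)/2m$. Similarly, $v\to-(i/F)(h_4v+\frac12\gamma_5v)$. At a gluon vertex the $\gamma_5$ terms cancel, in agreement with Eq. (7). At a $W$ vertex the term in Eq. (A5) gives the $\frac12$ of Eq. (11).

## Appendix B: The gluon and light-quark coefficients

*One-loop formula.* We evaluate Eq. (A4) in light-front perturbation theory [21]. Let $|1\rangle=\Phi|0\rangle$ be the bare parton, with $\mathcal Q|1\rangle=c^{(0)}\lambda|1\rangle$. Let $V$ be the part of $\hat M^2$ that connects it to two-parton states $X$. To first order in $V$,

$$
\langle p|\propto\langle1|-\sum_X\frac{V^\dagger_{1X}}{M_X^2}\langle X|,\qquad
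\frac{s}{s-\hat M^2}|1\rangle=|1\rangle+\sum_X|X\rangle\frac{V_{X1}}{s-M_X^2}.
$$

Write $\mathcal Q=c^{(0)}\lambda+(\mathcal Q-c^{(0)}\lambda)$. The first term contributes exactly $c^{(0)}\lambda$, because $\langle p|\hat M^2=0$. The second annihilates $|1\rangle$. Therefore

$$
\lambda\,c(s)=\lambda\,c^{(0)}+\sum_X\frac{V^\dagger(\mathcal Q-c^{(0)}\lambda)V}{M_X^4}\;\frac{M_X^2}{M_X^2-s}. \tag{B1}
$$

The two partons have momentum fractions $z$ and $\bar z=1-z$ and relative transverse momentum $\ell$, so $M_X^2=\ell^2/(z\bar z)$. The quantity $V^\dagger V/M_X^4$ is the splitting probability

$$
2a\,\frac{e^{\varepsilon\gamma_E}\mu^{2\varepsilon}}{\Gamma(1-\varepsilon)}\,P(z)\,dz\,\frac{d\ell^2}{(\ell^2)^{1+\varepsilon}} .
$$

Let $\lambda\,w(z)$ denote $P(z)$ with $\mathcal Q-c^{(0)}\lambda$ inserted. Using $\int_0^\infty dx\,x^{-\varepsilon}/(x-s)=\Gamma(\varepsilon)\Gamma(1-\varepsilon)(-s)^{-\varepsilon}$, we obtain

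$$
c(s)=c^{(0)}+2a\,e^{\varepsilon\gamma_E}\Gamma(\varepsilon)\left(\frac{\mu^2}{-s}\right)^{\varepsilon}\int_0^1dz\,(z\bar z)^{-\varepsilon}\,w(z). \tag{B2}
$$

The pole is ultraviolet, so we need $w$ through order $\varepsilon$.

*Kernels.* There are $n=2-2\varepsilon$ transverse dimensions, and $\ell^j\ell^r$ averages to $\ell^2\delta^{jr}/n$. The gluon helicity matrix is $S^{jr}=-i\epsilon^{jr}$, acting in the physical plane.

For $g^i\to g^j(z)\,g^r(\bar z)$ the vertex is proportional to

$$
V^{ijr}=\frac{\ell^j\delta^{ir}}{z}+\frac{\ell^r\delta^{ij}}{\bar z}-\ell^i\delta^{jr}.
$$

Contracting without and with $S$ on the index $j$ gives

$$
V^\dagger V=\ell^2\left[\frac1{z^2}+\frac1{\bar z^2}+1\right],\qquad
V^\dagger SV=\ell^2\left[\frac1{\bar z^2}+\frac2n\left(\frac1{z\bar z}+\frac1z-\frac1{\bar z}\right)\right]S .
$$

With the standard normalization $2C_Az\bar z/\ell^2$,

$$
P_{gg}=2C_A\left[\frac z{\bar z}+\frac{\bar z}z+z\bar z\right],\qquad
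\Delta P_{gg}=2C_A\left[\frac z{\bar z}+\frac{2\bar z}{1-\varepsilon}\right]. \tag{B3}
$$

For $q\to g^j(z)\,q(\bar z)$ the vertex is $V^j=A\ell^j-\Sigma^{jr}\ell^r$, with $A=(2-z)/z$ and normalization $C_Fz/(2\ell^2)$. Here $\Sigma^{jr}=\frac12[\Gamma^j,\Gamma^r]$ and $\{\Gamma^j,\Gamma^r\}=2\delta^{jr}$. The quark helicity is $\lambda=-\frac i2\Gamma^1\Gamma^2$.

For $j\ne j'$ one has $\Sigma^{j'r}\Sigma^{jr}=-(n-2)\Sigma^{j'j}$, and also $S^{j'j}\Sigma^{j'j}=4\lambda$. It follows that $V^\dagger SV=4\lambda\,\ell^2(2A+n-2)/n$. The gluon helicity kernel is then $2\lambda\,\Delta P_{gq}$, with

$$
\Delta P_{gq}=C_F\,\frac{2-z-\varepsilon z}{1-\varepsilon}. \tag{B4}
$$

Through order $\varepsilon$, the polarized kernels (B3) and (B4) agree with Eqs. (58) and (57) of Ref. [22].

*Gluons.* Here $c^{(0)}=2T_Fa$, and $\kappa$ does not contribute at order $a^2$. The two-gluon states give $\frac12[\Delta P_{gg}(z)+\Delta P_{gg}(\bar z)-P_{gg}]$, in which the soft singularities cancel. The quark pairs give $-n_l$ times the usual unpolarized kernel. Together,

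$$
\frac{w}{2T_Fa}=C_A\left[\frac2{1-\varepsilon}-z\bar z\right]-T_Fn_l\left[1-\frac{2z\bar z}{1-\varepsilon}\right].
$$

We need

$$
B=\int_0^1dz\,(z\bar z)^{-\varepsilon}=1+2\varepsilon+O(\varepsilon^2),\qquad
\int_0^1dz\,(z\bar z)^{1-\varepsilon}=B\,\frac{1-\varepsilon}{2(3-2\varepsilon)} .
$$

These give

$$
\int_0^1dz\,(z\bar z)^{-\varepsilon}\frac{w}{2T_Fa}=\frac{\beta_0}2+\varepsilon\left(\frac{103}{18}C_A-\frac{10}9T_Fn_l\right)+O(\varepsilon^2). \tag{B5}
$$

In Eq. (B2) the pole cancels against the first counterterm of Eq. (5), and Eq. (8) remains.

*Light quarks.* Here $c^{(0)}=\kappa$ and, to the order needed, $w=4T_Fa\,\Delta P_{gq}$. The integral is

$$
\int_0^1dz\,(z\bar z)^{-\varepsilon}\Delta P_{gq}=C_FB\,\frac{3-\varepsilon}{2(1-\varepsilon)}=C_F\left(\frac32+4\varepsilon\right)+O(\varepsilon^2).
$$

The loop therefore contributes

$$
C_FT_Fa^2\left(\frac{12}\varepsilon+12\ln\frac{\mu^2}{-s}+32\right). \tag{B6}
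$$

Adding $\kappa$ and its counterterm removes both the pole and the dependence on $\mu$, and gives Eq. (9).

*Checks.* The two pole cancellations are independent tests of Eq. (B2). The second also tests the sign in Eq. (2).

The anomaly tests a finite term. A chiral rotation of the light quarks removes the interaction $\mathcal Q=S_q+2T_Fn_la\,S_g$, so this operator must give no gluon soft factor. The kernel for $S_q$ in a gluon is $w=n_lT_F(2z-1-2\varepsilon\bar z)$ [22]. Equation (B2) turns it into $-2T_Fn_la$, which cancels the tree term as required.

A further check appears at the end of Appendix C.

## Appendix C: The top quark coefficient

Let $J_b^\mu$ be the axial current of one massless flavor, so that $\partial\cdot J_b=\mathcal A$. Then Eq. (1) is equivalent to $\frac12\partial_\mu\theta\,(J_t^\mu-J_b^\mu)$. This current is free of anomalies and needs no renormalization.

At zero momentum transfer all effective-theory loops are scaleless. The coefficient $c_t$ in Eq. (A1) is therefore the static axial form factor of this current in a top quark. That quantity is given in Ref. [14], Eqs. (4)–(8). With $r=\mu^2/m^2$ and $\alpha_s$ defined with $n_l+1$ flavors,

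$$
c_t=1-\frac{\alpha_s}{2\pi}C_F+\left(\frac{\alpha_s}{2\pi}\right)^2\Big[G+C_FT_F(\mathcal G_t-\mathcal G_b)\Big],
$$

where

$$
\begin{aligned}
G={}&C_F^2\Big(-\frac{29}{12}+8\zeta_2(1-\ln2)+2\zeta_3\Big)+C_FC_A\Big(-\frac{143}{36}+2\zeta_2(2\ln2-1)-\zeta_3\Big)\\
&+C_FT_F\Big(\frac{115}9-8\zeta_2+\frac79n_l\Big)-\frac{C_F}{2}\Big(\beta_0-\frac43T_F\Big)\ln r .
\end{aligned}
$$

The top and massless triangle graphs contribute

$$
\mathcal G_t=-\frac{19}3+\frac{16}3\zeta_2-3\ln r,\qquad \mathcal G_b=-7-3\ln r .
$$

Substituting $\alpha_s=4\pi a\,(1+\frac43T_Fa\ln r)$ gives Eq. (10). For $N_c=3$, $n_l=5$ and $\mu=m$ this is $c_t=1-\frac83a+0.70\,a^2$.

The term $\mathcal G_b$ provides a check on the finite parts in Appendix B. By Eq. (2), it must equal the contribution of $2T_Fa\,S_g$ in a massive quark.

With a quark mass, $1/\ell^2$ in the splitting probability becomes $\ell^2/(\ell^2+z^2m^2)^2$. There is also a helicity-flip term $C_Fz^3m^2/(\ell^2+z^2m^2)^2$, in which the gluon has helicity $2\lambda$. Using Eq. (B4) and integrating over $\ell$,

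$$
\begin{aligned}
\langle S_g\rangle&=4\lambda aC_F\int_0^1dz\left[e^{\varepsilon\gamma_E}\Gamma(\varepsilon)\Big(\frac r{z^2}\Big)^{\varepsilon}(2-z-\varepsilon z)+z\right]\\
&=2\lambda aC_F\left(\frac3\varepsilon+3\ln r+7\right)+O(\varepsilon),
\end{aligned}
$$

which is the known gluon helicity in a massive quark [23]. After subtraction of the pole,

$$
2T_Fa\,\langle S_g\rangle=-\lambda\,(2a)^2\,C_FT_F\,\mathcal G_b .
$$

The light-front calculation thus reproduces the covariant two-loop result, including its sign and its constant.
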